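# Quantum Limit on Absolute Negative Conductance in AC Driven Quantum Wells.

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how negative the conductance of ac driven quantum wells can be. For independent electrons between wide-band leads, a double well obeys $dI/dV\ge-\pi\eta\,e^2/h$ per transverse mode and spin, where $\eta$ is the fraction of the bias that drops between the wells. This holds to all orders in tunneling, for any periodic drive, any temperature and any amount of relaxation by voltage probes. The constant $\pi$ is optimal. For a long stack of $N$ wells the extreme value is asymptotically $-(\pi N/4)e^2/h$. For a harmonic field and fixed opaque barriers we obtain the I-V curve near every dynamical localization point in closed form. Its negative conductance peak survives as the barrier transparency vanishes, and its optimal depth is $\pi\eta\,e^2/(3\sqrt3\,h)$. The Hartree potential amplifies this peak and reverses it above an explicit threshold.

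73.23.-b, 73.40.Gk, 73.50.Pz

An ac field can make a tunneling structure carry current against the applied bias. This absolute negative conductance was observed, together with dynamical localization [1], in superlattices under THz radiation [2]. Aguado and Platero [3] obtained both effects numerically for a double quantum well (DQW). They combined golden rule rates of the Tien-Gordon type [4] with a selfconsistent Hartree potential, and found that the charge in the wells can reverse the low bias current. Related calculations exist for double barriers and dissipative lattices [5], and the sequential theory has been compared with superlattice data [6]. Floquet methods now treat driven transport to all orders in tunneling [7]. They have been applied to double dots [8] and made gauge invariant [9]. In this framework it is known that negative conductance requires the bias to act inside the conductor [10]. There are also bounds that relate currents, and their response to the reservoirs, to noise and dissipation [11]. To our knowledge none of these works determines how large the negative conductance can be.

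In this work we answer that question. We first prove a lower bound, Eq. (8), which covers sequential tunneling, coherent tunneling and everything in between. We then construct drives that attain it, Eq. (9). Finally we solve the harmonically driven DQW near dynamical localization, Eq. (13), find its optimum, Eq. (15), and add the Coulomb interaction, Eq. (19). The results are analytic.

The hamiltonian of the driven structure is

$$H(t)=\sum_{i,j=1}^N h_{ij}(t)d_i^\dagger d_j+\sum_{a,k}[E_k+v_a(t)]c_{ak}^\dagger c_{ak}+\sum_{a,k,j}[t_{j,ak}(t)d_j^\dagger c_{ak}+H.c.].\tag{1}$$

The index $j$ runs over a finite set of well states, including transverse modes and spin. The matrix $h$ may contain disorder and a Hartree potential. All parameters are piecewise continuous with period $t_0=2\pi/\omega$, the $v_a$ have zero mean, and $\langle\cdot\rangle$ is the time average. We set $\hbar=e=1$, so that $e^2/h=1/2\pi$.

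The contacts are wide bands, with couplings independent of energy and bias. Contact $a$ is then described by a Fermi function $f_a$ and by a matrix $W_a(t)$ with $N$ rows and one column per channel, which includes the phase $e^{-i\int v_a dt}$. We write $\Gamma_a=W_aW_a^\dagger$ and $\Gamma=\sum_a\Gamma_a$.

Besides the leads $L$ and $R$ we allow any finite number of voltage probes [12], whose Fermi levels adjust so that they draw no dc current. A probe of strength $2\gamma$ on a well, oscillating with it, gives the level a half width $\gamma$ and a local Fermi energy. To lowest order in the barrier transmissions this is the sequential model of Ref. [3] with constant matrix elements.

Let $G(t,t')$ be the propagator of $\dot\psi=-(ih+\Gamma/2)\psi$. We assume that it decays exponentially, so that no state is trapped. The scattering states and the exact dc currents into the contacts are [7]

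$$\psi_{bE}(t)=\int_{-\infty}^tG(t,t')W_b(t')e^{-iEt'}dt',\qquad T_{ab}(E)=\langle{\rm Tr}\,\psi_{bE}^\dagger\Gamma_a\psi_{bE}\rangle,\tag{2}$$

$$I_a=\sum_{b\ne a}\int\frac{dE}{2\pi}\,[T_{ab}f_b-T_{ba}f_a].\tag{3}$$

Since $\partial_{t'}(GG^\dagger)=G\Gamma G^\dagger$, Plancherel's theorem gives the sum rule

$$\sum_b\int\frac{dE}{2\pi}\,\psi_{bE}(t)\psi_{bE}^\dagger(t)=\int_{-\infty}^tG\Gamma G^\dagger dt'=1.\tag{4}$$

Our basic estimate limits the response of the currents to the internal potential. Let $Y$ be a Hermitian matrix and let $0\le q_a\le1$ be fixed numbers. If $h$ is replaced by $h+xY$ at fixed $f_a$, then

$$\Big|\partial_x\sum_aq_aI_a\Big|\le\tfrac12{\rm Tr}|Y|.\tag{5}$$

To prove it, fix $\epsilon\in[0,\omega)$ and consider functions with $y(t+t_0)=e^{-i\epsilon t_0}y(t)$, with the time-averaged scalar product. On them ${\cal G}=(\partial_t+ih+\Gamma/2)^{-1}$ is Hilbert-Schmidt, because its kernel folded onto one period is bounded. As $\partial_t+ih$ is anti-Hermitian,

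$${\cal G}+{\cal G}^\dagger={\cal G}^\dagger\Gamma{\cal G}={\cal G}\Gamma{\cal G}^\dagger.$$

Put $W=(W_L,W_R,\dots)$ and $\Psi={\cal G}W$. The last identity shows that the Floquet scattering matrix $S=1-W^\dagger{\cal G}W$ is unitary and that $S^\dagger W^\dagger{\cal G}=-\Psi^\dagger$. From $\partial_x{\cal G}=-i{\cal G}Y{\cal G}$ we get

$$\partial_xS=-iSQ,\qquad Q=\Psi^\dagger Y\Psi.$$

The operator $Q$ is of trace class. It is a Floquet version of the Wigner-Smith matrix [13].

Let $P_a$ project on the channels of contact $a$, and put $\Pi_a=S^\dagger P_aS$. Let $F$ multiply the wave $e^{-i(\epsilon+n\omega)t}$ in contact $a$ by $f_a(\epsilon+n\omega)$. Equation (3) reads

$$I_a=\int_0^\omega\frac{d\epsilon}{2\pi}\sum_{b\ne a}{\rm Tr}\,F(P_b\Pi_aP_b-P_a\Pi_bP_a).$$

Now $\sum_b\Pi_b=1$, $F$ commutes with every $P_b$, and $\partial_x\Pi_a=i[Q,\Pi_a]$. With $\Pi=\sum_aq_a\Pi_a$ we obtain

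$$\partial_x\sum_aq_aI_a=\int_0^\omega\frac{d\epsilon}{2\pi}\,{\rm Tr}\,F\partial_x\Pi=i\int_0^\omega\frac{d\epsilon}{2\pi}\,{\rm Tr}\,Q[\Pi,F].\tag{6}$$

Both $\Pi$ and $F$ lie between 0 and 1, so $\|[\Pi,F]\|\le2\|\Pi-\frac12\|\,\|F-\frac12\|\le\frac12$. Splitting $Y$ into its positive and negative parts gives ${\rm Tr}|Q|\le{\rm Tr}\,\Psi^\dagger|Y|\Psi$. By Eq. (4), the integral of the latter over $d\epsilon/2\pi$ is ${\rm Tr}|Y|$. This proves Eq. (5).

We now apply a bias, $\mu_{L,R}=\mu\pm V/2$, and call $I=I_R$ the current. The bias also moves the levels. We write $\Lambda=dh/dV$ and call its eigenvalues $\lambda_j$ the lever arms. In a Hartree theory they are the selfconsistent ones. For $a\ne b$, Eq. (3) gives

$$g_{ab}=\frac{\partial I_a}{\partial\mu_b}=\int\frac{dE}{2\pi}T_{ab}\,(-f_b')\ge0,\qquad\frac{\partial I_b}{\partial\mu_b}=-\sum_{a\ne b}g_{ab}.$$

Consider the random walk that jumps from $b$ to $a$ at rate $g_{ab}$. We assume that it can reach a lead from every probe. The probe conditions then have a nonsingular Jacobian, and their solutions are differentiable in $V$.

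Choose for $q_a$ the probability that the walk started at $a$ reaches $R$ before $L$, at the working point. Then $q_L=0$, $q_R=1$, and $\sum_ag_{ap}(q_a-q_p)=0$ for each probe $p$. Since the probe currents vanish at every bias, $I=\sum_aq_aI_a$, and we may differentiate with the $q_a$ frozen. By the choice of $q_a$, the changes of the probe Fermi levels cancel. We may also subtract $cV$ from $h$ and from all Fermi levels without changing any current. Hence

$$\frac{dI}{dV}=\Big(\frac12-c\Big)\sum_{a\ne L}g_{aL}q_a+\Big(\frac12+c\Big)\sum_{a\ne R}g_{aR}(1-q_a)+\partial_x\sum_aq_aI_a\Big|_{Y=\Lambda-c}.\tag{7}$$

The first two terms are nonnegative for $|c|\le\frac12$. Equation (5) then gives our main result: *for every periodic drive, bias, temperature and set of probes,*

$$\boxed{\ \frac{dI}{dV}\ \ge\ -\pi\,\frac{e^2}{h}\ \min_{|c|\le1/2}\ \sum_{j=1}^N|\lambda_j-c|\ }\tag{8}$$

Suppose that the bias shifts each well rigidly, with a lever arm in $[-\frac12,\frac12]$. For a single well the right side is zero, so no drive can produce negative conductance. Its appearance in double barriers [5] needs an ingredient outside these assumptions, such as a band edge. For a DQW the right side is $-\pi\eta\,e^2/h$ for each pair of states, one in each well, where $\eta=\lambda_1-\lambda_2$. If $I(0)=0$ and the lever arms are constant, integration gives the same bound for the absolute conductance $I(V)/V$.

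To see how closely Eq. (8) can be approached we study two samples without probes. For them $I=\langle{\rm Tr}\,\Gamma_RC_L-{\rm Tr}\,\Gamma_LC_R\rangle$, where $C_b=\int\frac{dE}{2\pi}f_b\psi_{bE}\psi_{bE}^\dagger$. For any vector $y$,

$$y^\dagger C_b(t)y=\int\frac{dE}{2\pi}f_b(E)|\hat k(E)|^2,\qquad k(t')=\theta(t-t')W_b^\dagger(t')G^\dagger(t,t')y,$$

with $\hat k(E)=\int k(t')e^{iEt'}dt'$. This quadratic form is bounded by $\|k\|^2$, so errors in $k$ that vanish in $L^2$ can be dropped. We shall use two elementary facts.

(i) If the generator of a linear differential equation stays bounded and its time integrals converge, the propagator converges uniformly on bounded intervals to that of the averaged generator. This follows from an integration by parts and Gronwall's inequality.

(ii) Let $k=\sum_n\kappa_n(t')e^{-iE_nt'}$ be a finite sum with fixed $\kappa_n\in L^2$. If the differences between the $E_n$ diverge and $f_b(E_n+E)\to\bar f_n$ for each $E$, the form tends to $\sum_n\bar f_n\|\kappa_n\|^2$. Indeed, the shifted transforms $\hat\kappa_n(E-E_n)$ cease to overlap.

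Sample (a) is a mirror symmetric chain of an even number $N$ of single-level wells with nonzero nearest neighbor hoppings. The leads touch wells 1 and $N$, and $\frac12\ge\lambda_1\ge\dots\ge\lambda_N\ge-\frac12$. We write $\bar\jmath=N+1-j$ and $\eta_j=\lambda_j-\lambda_{\bar\jmath}$, so that the minimum in Eq. (8) is $\sum_{j\le N/2}\eta_j$. Call a well *free* if it can be disconnected from the leads. All wells are free if the outer barriers can be switched off by gates. Wells $2,\dots,N-1$ are free if only the well potentials are driven. We claim that *there are drives with $I(0)=0$, and biases $V>0$, for which $I(V)/V$ is arbitrarily close to*

$$-\pi\frac{e^2}{h}\sum_{j\le N/2,\ j\ {\rm free}}\eta_j.\tag{9}$$

Take $h_{jj}=K\ell_j(t)+y_j(t)+\lambda_jV$, where the $\ell_j$ are nonzero integers and both $\ell_j$ and $y_j$ are piecewise constant. Let $K\to\infty$ along a sequence for which $K$ times the duration of each step tends to 0 modulo $2\pi$. Such a sequence exists by Dirichlet's approximation theorem.

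We pass to the frame rotating with $e^{-iK\int\ell_jdt}$. By (i), a bond keeps its hopping when $\ell_j=\ell_{j+1}$ and is cut otherwise. This defines a limiting hamiltonian $\bar h(t)$. By (ii), a lead acts as a full reservoir when the adjacent integer $\ell_b$ is negative, and as an empty one when it is positive:

$$\dot C_b=-i[\bar h,C_b]-\tfrac12\{\Gamma,C_b\}+\theta(-\ell_b)\Gamma_b.\tag{10}$$

The tails of $k$ are uniformly small, because the loading step below makes the norm of the limiting one-period propagator less than 1. By charge conservation in Eq. (10), $I$ is the mean flux of $C_L+C_R$ through the central bond.

The first half period is a Ramsey sequence [14] of four steps.

1. For a time $\sqrt\tau$, set $\ell_j=-1$ on the left half and $\ell_j=1$ on the right half. Each half is a chain damped at one end, so the left one fills and the right one empties, with exponentially small error.
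2. Disconnect the free wells. With fixed barriers keep $\ell_1<0<\ell_N$, so that well 1 stays full and well $N$ stays empty. Apply to every free pair a unitary with $|j\rangle\to(|j\rangle+|\bar\jmath\rangle)/\sqrt2$.
3. Cut all bonds for a time $\tau$, with $y_j=0$. Each pair acquires the relative phase $\varphi_j=\eta_jV\tau$.
4. Apply $e^{-i\pi\sigma_x/4}$ to every free pair.

Steps 2 and 4 are possible in a time independent of $\tau$. The hopping on one bond and the phases generated by the $y_j$ produce every $2\times2$ unitary on that bond, and every unitary is a finite product of these [15]. We take $V=x/\tau$, so that the bias has a vanishing effect during these two steps.

The electron of pair $j$ ends on the right with probability $|1-ie^{-i\varphi_j}|^2/4=(1-\sin\varphi_j)/2$. The second half period is the mirror image of the first, which ensures $I(0)=0$ exactly. It moves an electron to the left with probability $(1+\sin\varphi_j)/2$. The net transfer per pair is thus $-\sin\varphi_j$ in a period $2\tau[1+o(1)]$. As $\tau\to\infty$,

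$$\frac IV\to-\sum_{j\le N/2,\ j\ {\rm free}}\frac{\sin\eta_jx}{2x},$$

and $x\to0$ gives Eq. (9).

With gated outer barriers, Eq. (8) is therefore optimal for every even $N$, including the DQW. With fixed barriers and a uniform voltage drop, $\lambda_j=\frac12-j/(N+1)$, the greatest negative conductance satisfies

$$\frac{\pi(N-2)^2}{4(N+1)}\,\frac{e^2}{h}\ \le\ \sup\Big(-\frac IV\Big)\ \le\ \frac{\pi N^2}{4(N+1)}\,\frac{e^2}{h}.\tag{11}$$

It grows linearly with the number of wells, although the structure has a single channel.

Sample (b) is a symmetric DQW with fixed barriers and a harmonic field, the configuration in which Ref. [3] found negative conductance. For one transverse mode,

$$h=\epsilon_0+\frac\delta2\sigma_z+h_0(t),\qquad h_0=-\Delta\sigma_x+\frac{\alpha\omega}2\cos\omega t\;\sigma_z,\qquad\delta=\eta V,\tag{12}$$

with $0<\eta<1$. The ac voltage divides like the dc one. Thus $W_L=\sqrt\Gamma e^{-i\phi}|1\rangle$ and $W_R=\sqrt\Gamma e^{i\phi}|2\rangle$, where $\phi=(\alpha/2\eta)\sin\omega t$ and $\Gamma$ is now a number. We take a temperature $T>0$ and make no assumption on $\Delta/\omega$.

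Let $U(t)$ be the propagator of $h_0$ and put $X=\sigma_xU(t_0/2)$. The generalized parity $h_0(t+t_0/2)=\sigma_xh_0(t)\sigma_x$ gives $U(t+t_0/2)=\sigma_xU(t)X$. Since $\det X=-1$, the condition ${\rm Tr}X=0$ implies $U(t_0)=X^2=1$. This is exact dynamical localization.

Near such a point $X=\tau_ze^{-i\Omega\tau_zt_0/4}$, where $\tau_z$ is a Pauli matrix in the eigenbasis of $X$. The real number $\Omega$ is the quasienergy splitting, and ${\rm Tr}X=-2i\sin(\Omega t_0/4)$. The Floquet frame $u(t)=U(t)e^{i\Omega\tau_zt/2}$ obeys $u(t+t_0/2)=\sigma_xu(t)\tau_z$. Hence $\langle u^\dagger\sigma_zu\rangle$ anticommutes with $\tau_z$, and by a choice of phases it equals $m\tau_x$ with $m\ge0$. Define

$$w_b(t)=u^\dagger W_b/\sqrt\Gamma=\sum_nw_{bn}e^{in\omega t},\qquad D_b=\sum_nf(\epsilon_0+n\omega)\,w_{bn}w_{bn}^\dagger,$$

where $f$ is the Fermi function at $\mu$. Parity gives $w_R(t)=\tau_zw_L(t+t_0/2)$, so $D_R=\tau_zD_L\tau_z$ and $D_L+D_R={\rm diag}(n_+,n_-)$. The $n_\pm$ are the populations fed into the two Floquet states, and we put $s=n_+-n_-$. Both $m$ and $s$ are evaluated at the localization point.

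*Let $\Gamma\to0$ while the parameters approach a localization point, with $\Omega/\Gamma$, $\delta/\Gamma$ and $V/\Gamma$ bounded. Then*

$$I=-\frac\Gamma2\,\frac{m^2s\,\Omega\,\delta}{\Gamma^2+\Omega^2+m^2\delta^2}+o(\Gamma).\tag{13}$$

To see this, measure time in units of $1/\Gamma$. In the Floquet frame the generator is then bounded apart from the scalar $\epsilon_0$, and it oscillates at the diverging frequency $\omega/\Gamma$. By (i) the hamiltonian can be replaced by $\bar h=(\Omega\tau_z+m\delta\tau_x)/2$. We truncate the Fourier series of $w_b$, which is a small change of $k$ in $L^2$, and apply (ii). The limiting $C_b$ are constant in this frame and solve

$$-i[\bar h,C_b]-\Gamma C_b+\Gamma D_b=0.$$

In particular ${\rm Tr}\,C_L={\rm Tr}\,C_R$. The time averages of $\Gamma_{L,R}$ in this frame are $\Gamma(1\pm m\tau_x)/2$. With ${\bf r}={\rm Tr}\,\boldsymbol\tau(C_L+C_R)$, and with $\nu_{1,2}$ the mean occupations of the wells, it follows that

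$$I=-\frac\Gamma2mr_x=-\frac\Gamma2(\nu_1-\nu_2).\tag{14}$$

The equations for ${\bf r}$ are

$$\Gamma r_x=-\Omega r_y,\qquad\Gamma r_y=\Omega r_x-m\delta r_z,\qquad\Gamma(r_z-s)=m\delta r_y.$$

They give $r_x=ms\Omega\delta/(\Gamma^2+\Omega^2+m^2\delta^2)$, which is Eq. (13).

The slope converges as well. The function $I/\Gamma$ continues analytically and boundedly to $|{\rm Im}\,\delta|\le\Gamma/2$, so Vitali's theorem applies to $\partial_\delta I$. The remaining terms of $dI/dV$ involve only $g_{ab}\le\Gamma/4k_BT$.

Whenever $ms\neq0$, the zero bias conductance changes sign with $\Omega$, that is, exactly at dynamical localization. It is negative for $s\Omega>0$, when the Floquet state of higher quasienergy is the more populated one. The sensitivity of driven systems to such crossings and inversions is known for bosonic baths [16]. Here it produces, at $|\Omega|=\Gamma$, a peak of depth $\frac\pi2\eta m^2|s|\,e^2/h$. This does not depend on $\Gamma$, whereas the sequential conductance vanishes with the barrier transparency.

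*The optimal depth of this peak, over all harmonic drives and localization points, is*

$$\sup\ \frac\pi2\eta\,m^2|s|\,\frac{e^2}h=\frac{\pi\eta}{3\sqrt3}\,\frac{e^2}h\simeq0.605\,\eta\,\frac{e^2}h.\tag{15}$$

For the upper bound, note that $0\le D_L\le\langle w_Lw_L^\dagger\rangle=(1+m\tau_x)/2$, and that $D_L$ has diagonal elements $n_\pm/2$. Positivity of $D_L$ and of $(1+m\tau_x)/2-D_L$ bounds their off-diagonal elements, whose sum is $m/2$. Therefore

$$m\le\sqrt{n_+n_-}+\sqrt{(1-n_+)(1-n_-)}.$$

With $n_\pm=\cos^2\theta_\pm$ this reads $m\le\cos(\theta_+-\theta_-)$, while $|s|\le|\sin(\theta_+-\theta_-)|$. So $m^2+s^2\le1$, an instance of Busch's joint measurability condition [17]. It follows that $m^2|s|\le2/(3\sqrt3)$.

For the converse, let $\alpha\to\infty$ with $\omega$, $T$, $\mu-\epsilon_0$ and $p=\exp(-2\pi\Delta^2/\alpha\omega^2)$ fixed. We use the standard Landau-Zener asymptotics [18], which state the following up to errors $o(1)$. Away from the zeros of $\cos\omega t$ the evolution is diagonal in the well basis, with the adiabatic phases. At each zero an electron stays in its well with probability $p$. Finally, $\langle2|U(t_0/2)|1\rangle=\sqrt{1-p}\,e^{-i\chi}$, where $\chi$ is continuous and equals $\alpha+O(\ln\alpha)$.

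Thus ${\rm Tr}X=2i\,{\rm Im}\langle2|U(t_0/2)|1\rangle$ changes sign at arbitrarily large $\alpha$. At these localization points $U^\dagger\sigma_zU$ approaches one constant matrix $Z_1$ while $\cos\omega t>0$ and another, $Z_2$, while $\cos\omega t<0$. Both are traceless with square 1, and $\frac12{\rm Tr}Z_1Z_2=2p-1$. Since $m\tau_x=(Z_1+Z_2)/2+o(1)$, we get $m^2\to p$.

To find $s$, cut $w_L$ smoothly into a piece with $\cos\omega t>0$ and a piece with $\cos\omega t<0$, discarding an arbitrarily small neighborhood of the zeros. Up to $o(1)$, each piece is $\exp[-\frac i2\alpha(\eta^{-1}-1)\sin\omega t]$ times an envelope with bounded derivative. For the first piece, an integration by parts shows that the Fourier coefficients with $n>-c\alpha$ are $O(1/(\alpha+|n|))$, for some $c>0$. Their total weight is $O(1/\alpha)$, so this piece lies far below the Fermi level. In the same way the second piece lies far above it. For $w_R$ the roles are exchanged. Hence $D_L=(1+Z_1)/4+o(1)$ and $D_R=(1-Z_2)/4+o(1)$. This gives $s\tau_z=(Z_1-Z_2)/2+o(1)$ and $s^2\to1-p$. The choice $p=2/3$ completes the proof of Eq. (15).

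For wells with free in-plane motion we can also say on which side of the localization point the conductance is negative. Summing over transverse modes replaces $f(E)$ by the supply function $\rho\int_0^{E_m}f(E+\epsilon)d\epsilon$, where $\rho=m^*/\pi$ is the 2D density of states and $E_m$ is a cutoff. This function is bounded and continuous, so Eq. (13) holds for the current density $J$.

Let the Fermi level now move far above the relevant sidebands, with $E_m$ larger still. The supply function becomes $\rho(\mu-E)$. At the localization point,

$$\sum_{b,n}n\omega\,w_{bn}w_{bn}^\dagger=-i\sum_b\langle\dot w_bw_b^\dagger\rangle=\langle u^\dagger(h_0-\dot\phi\,\sigma_z)u\rangle.$$

The Hellmann-Feynman theorem for quasienergies [19] then gives

$$s=\rho\,[(\eta^{-1}-1)\,\alpha\,\partial_\alpha\Omega-\Delta\,\partial_\Delta\Omega].\tag{16}$$

For $\Delta\ll\omega$ we have $\Omega=-2\Delta J_0(\alpha)+O(\Delta^3/\omega^2)$ and $m\to1$. There is a localization point $\alpha_0$ near each zero of $J_0$, and there $\Delta\partial_\Delta\Omega=O(\Delta^3/\omega^2)$. To leading order in $\Delta/\omega$,

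$$\frac JV=-\frac{2(1-\eta)\rho\,\Gamma\Delta^2\alpha_0J_1^2(\alpha_0)\,(\alpha-\alpha_0)}{\Gamma^2+4\Delta^2J_1^2(\alpha_0)(\alpha-\alpha_0)^2+\eta^2V^2}.\tag{17}$$

The conductance is negative on the high amplitude side of every localization point, with peak depth $\frac12(1-\eta)\rho\Delta\alpha_0|J_1(\alpha_0)|$. Without the field it is $2\rho\Gamma\Delta^2/(\Gamma^2+4\Delta^2)\le\rho\Gamma/2$. The negative peak therefore exceeds the undriven conductance by a factor of order $\Delta/\Gamma$.

Finally we include the Coulomb interaction in the single-mode problem, through the Hartree potential of the time-averaged charges:

$$\delta=\eta V+U_H(\nu_1-\nu_2),$$

with $U_H/\Gamma>0$ fixed. The accompanying shift of $\epsilon_0$ is $O(\Gamma)$ and drops out of the limit. By Eqs. (13) and (14), selfconsistency reduces to

$$\eta V=\delta\left[1-\frac{U_Hm^2s\Omega}{\Gamma^2+\Omega^2+m^2\delta^2}\right].\tag{18}$$

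The convergence in Eqs. (13) and (14) is locally uniform, so the simple roots of Eq. (18) persist for small nonzero $\Gamma$. On the branch through the origin the limiting conductance is

$$\frac{dI}{dV}\Big|_{V=0}=-\pi\eta\,\frac{e^2}h\,\frac{m^2s\,\Omega\,\Gamma}{\Gamma^2+\Omega^2-U_Hm^2s\Omega}.\tag{19}$$

Repulsion reduces a positive conductance but amplifies a negative one. The latter diverges and changes sign at $U_Hm^2s\Omega=\Gamma^2+\Omega^2$. This threshold is crossed for some $\Omega$ if and only if $U_Hm^2|s|>2\Gamma$. The divergence is consistent with Eq. (8), because the selfconsistent lever arm $d\delta/dV$ diverges too.

Beyond the threshold there are two further solutions at $V=0$, with $m^2\delta^2=U_Hm^2s\Omega-\Gamma^2-\Omega^2$. They carry a spontaneous current $I=-\Gamma\delta/2U_H$, like the symmetry-broken states predicted for driven superlattices [20]. We do not analyze their stability. Equation (19) gives an explicit criterion, in the coherent regime, for a Coulomb-induced reversal of the kind found numerically in Ref. [3].

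In conclusion, the negative conductance of driven quantum wells obeys a quantum limit that depends only on how the bias is distributed among the wells. It holds from the sequential to the coherent regime. It is attained by a DQW with gated outer barriers, and asymptotically by long stacks with fixed ones. A harmonic field on a DQW with fixed opaque barriers comes within a factor $3\sqrt3$ of it, next to dynamical localization.

We have not determined the exact optimum over all drives for two wells with fixed barriers; it lies between $\pi\eta/(3\sqrt3)$ and $\pi\eta$ in units of $e^2/h$. Equations (13)-(19) assume that scattering in the wells is negligible on the time scale $1/\Gamma$, so they are not a fit to the samples of Ref. [3]. Band edges in the leads and correlations beyond the Hartree approximation lie outside our treatment.
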